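# Polyamorous Scheduling: Hard Below 3/2, Approximable Below 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyamorous Scheduling asks for a periodic sequence of matchings in an edge-weighted graph that minimises the largest weighted waiting time of an edge. Gąsieniec, Smith and Wild showed that approximating it within any factor below $4/3$ is NP-hard, and the best known approximation ratio is $4$. We improve both bounds. Approximation within any factor below $3/2$ is PSPACE-hard, even on bipartite graphs of bounded degree with eight distinct weights. On the positive side, a greedy algorithm achieves ratio $3.68$ on all graphs. The same algorithm raises the poly density known to guarantee a schedule from $1/4$ to $4/15$.

## 1 Introduction

A group of people must arrange recurring meetings in pairs. Nobody can attend two meetings on one day, and some pairs need to meet more often than others. Polyamorous Scheduling (Poly Scheduling for short) asks how short the waits can be kept [7].

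Two small examples show the ideas of this paper. First, suppose Alex has two partners and must see each of them every second day. Then Alex has to alternate between them. Allowing every wait to be longer by less than 50% changes nothing, since a wait shorter than three days lasts at most two. Even an approximate schedule thus contains an exact clock. We refine this clock until it can run a computation.

Second, waits of the form $10\cdot2^k$ fit together easily, because each divides the next. However, a pair that could wait 39 days would then meet every 20 days. Waits of the form $14\cdot 2^k$ offer that pair 28 days, but are wasteful for a pair that could wait 27. Our algorithm uses the first family on even days and the second on odd days. We show that nobody is pushed into the wasteful choice too often.

### 1.1 Formal Problem Statement

Let $(P,R)$ be a simple graph of *persons* and *relationships*. A *schedule* $S$ assigns a matching $S(t)\subseteq R$ to each day $t\in\mathbb N_0$. The *recurrence time* $r_S(e)$ is the least $r$ such that any $r$ consecutive days contain a meeting of $e$.

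**Definition 1.1 (Decision Polyamorous Scheduling, DPS).** An instance, or *polycule*, $(P,R,f)$ has a positive integer *frequency* $f_e$ for each $e\in R$. A schedule is *feasible* if $r_S(e)\le f_e$ for all $e$. The question is whether a feasible schedule exists.

**Definition 1.2 (Optimisation Polyamorous Scheduling, OPS).** An instance $(P,R,g)$ has a positive rational *growth rate* $g_e$ for each $e\in R$. The *heat* of a schedule is $\max_e g_e\,r_S(e)$. The goal is to minimise it, and $h^*$ denotes the minimum.

An approximation algorithm returns a description of a schedule together with an upper bound on its heat. Its ratio compares that bound with $h^*$.

### 1.2 Related Work

Gąsieniec, Smith and Wild [7] introduced both problems. They gave an $O(\log\Delta)$-approximation for maximum degree $\Delta$. They proved NP-hardness of approximation below $13/12$ from 3SAT, and below $4/3$ from edge colouring. They also defined the *poly density* of a polycule through a fractional relaxation, and asked whether small poly density guarantees feasibility.

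Biktairov et al. [3] obtained ratio $3+\sqrt5\approx5.24$, proved that poly density at most $1/4$ suffices, and extended the $13/12$ bound to bipartite graphs. Agarwal [1] recently lowered the ratio to $4$. To our knowledge, $4/3$ (or $13/12$ for bipartite graphs), $4$ and $1/4$ are the best previous bounds. Mendoza-Cadena et al. [12] study the analogous problem for matroids and other independence systems.

On stars, DPS is *Pinwheel Scheduling* [9], whose density threshold is $5/6$ [10]. OPS on stars is *Bamboo Garden Trimming*, which has an approximation scheme [11]. Fotakis et al. [6] proved that Pinwheel Scheduling, and hence DPS, is PSPACE-complete. Their reduction uses exponentially large frequencies and gives no constant approximation gap.

Our reduction starts from Orlin's Periodic 3-SAT [13], as do those of Ho and Ouaknine [8] and of [6]. The latter also passes through a problem with periodic breaks and uses a dyadic clock. Pinning relationships to time slots with a clock gadget is the idea of the True Clock in [7]. Our logic gadgets are in the spirit of the timetable reduction of Even, Itai and Shamir [5]. The new ingredient is a clock that stays exact when all frequencies are stretched by any factor below $3/2$.

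Our algorithm builds on rounding frequencies to a chain of divisors [9] and on tree schedules [2]. Chan and Chin [4] combined two such chains for Pinwheel Scheduling. Their setting has a single person, whereas here both partners must agree on the chain.

### 1.3 Our Results

Our main result strengthens the inapproximability theorems of [7] and [3] in both the ratio and the complexity class.

**Theorem 1.3 (Hardness of approximation).** *It is PSPACE-hard to distinguish OPS instances with $h^*\le1$ from those with $h^*\ge3/2$. This holds for bipartite graphs of maximum degree at most $16$ with all $1/g_e\in\{2,3,4,6,8,16,19,32\}$. Hence, unless $\mathrm P=\mathrm{PSPACE}$, there is no polynomial-time $(1+\delta)$-approximation for any $\delta<1/2$.*

The reduction also gives an unconditional bound: schedules within a factor below $3/2$ of the optimum may need exponentially long periods (Corollary 4.2).

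On the algorithmic side, we get below ratio $4$.

**Theorem 1.4 (Two-lane approximation).** *There is a deterministic polynomial-time algorithm that computes, for any OPS instance, a periodic schedule of heat at most $\frac{92}{25}h^*=3.68\,h^*$.*

The schedule is described by one or two residue classes of days for each relationship. With other parameters, the same method improves the density threshold.

**Theorem 1.5 (Poly density threshold).** *Every DPS instance of poly density at most $4/15$ has a feasible schedule, which can be found in polynomial time.*

## 2 Preliminaries

We use two facts from [7]: DPS is in PSPACE, and every feasible polycule has a periodic feasible schedule. We regard periodic schedules as defined on all of $\mathbb Z$. A *gap* of a relationship is the distance between two consecutive meetings.

The *local density* of a polycule is $\max_v\sum_{e\ni v}1/f_e$. It is at most $1$ if the polycule is feasible, since $e$ takes up at least a $1/f_e$ fraction of the days of each endpoint. It never exceeds the poly density [3].

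An instance of *Periodic 3-SAT* is a CNF formula $\varphi(X,X')$ with at most three literals per clause, where $X'$ is a primed copy of the variable set $X$. A *solution* is a sequence of assignments $(X_t)_{t\in\mathbb Z}$ with $\varphi(X_t,X_{t+1})$ true for all $t$. There are finitely many assignments, so if a solution exists, a periodic one does.

**Theorem 2.1 (Orlin [13]; see also [6]).** *Deciding whether a Periodic 3-SAT instance has a solution is PSPACE-complete.*

**Lemma 2.2 (Normal form).** *With a linear increase in size, we may assume that each variable has at most two positive occurrences and at most one negative occurrence, counting primed and unprimed ones together.*

*Proof.* If a variable has $k\ge2$ occurrences, replace them by new variables $y_1,\dots,y_k$, keeping signs and primes. Add the unprimed clauses $\neg y_j\vee y_{j+1}$, with indices modulo $k$. They force the copies to agree at every time. Each variable now occurs at most three times, and at most twice with either sign. Negate those that occur twice negatively. ∎

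## 3 Inapproximability

In this section we prove Theorem 1.3.

### 3.1 Overview of Proof

Call a periodic schedule for a polycule *tolerable* if $r_S(e)<\frac32f_e$ for all $e$. We need a reduction whose yes-instances have a feasible schedule and whose no-instances do not even have a tolerable one. It is convenient to start by letting persons have days off.

**Definition 3.1 (Calendars).** A *calendar polycule modulo $q$* is a polycule with a *calendar* $A_v\subseteq\mathbb Z_q$ for each person $v$. Its schedules are periodic, and may let $v$ meet only on days whose residue lies in $A_v$. It is *thin* if it is bipartite and $\deg(v)+q-|A_v|\le16$ for all $v$.

The proof has two steps. The first encodes a formula using calendars, and the second removes the calendars.

**Lemma 3.2 (Periodic 3-SAT to calendars).** *From $\varphi$ we can construct in polynomial time a thin calendar polycule modulo $16$, of linear size and with all frequencies $19$, such that:*

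*(a) if $\varphi$ has a solution, the polycule has a feasible schedule;*

*(b) every tolerable schedule yields a solution of $\varphi$, in which $X_t$ is determined by the meetings on day $16t$.*

**Lemma 3.3 (Halving the modulus).** *Let $\mathcal P$ be a thin calendar polycule modulo $q\in\{2,4,8,16\}$. By adding persons and relationships and changing calendars, we can construct in polynomial time a thin calendar polycule $\mathcal P'$ modulo $q/2$, of linear size, such that:*

*(a) every feasible schedule for $\mathcal P$ extends to one for $\mathcal P'$;*

*(b) if $S$ is tolerable for $\mathcal P'$, then for some sign and some integer $c$, the restriction of $t\mapsto S(c\pm t)$ to $\mathcal P$ is tolerable for $\mathcal P$.*

*The new frequencies lie in $\{2,3,4,6,8,16,32\}$. For $q=2$, no person in $\mathcal P'$ has a day off.*

*Proof of Theorem 1.3.* Apply Lemma 3.2, and then Lemma 3.3 with $q=16,8,4,2$. The result is an ordinary bipartite polycule of maximum degree at most $16$. Put $g_e=1/f_e$.

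If $\varphi$ has a solution, parts (a) give a feasible schedule, so $h^*\le1$. Conversely, a schedule of heat below $3/2$ is feasible for the frequencies $\lceil3f_e/2\rceil-1$. A periodic such schedule then exists, and it is tolerable. Parts (b) turn it into a solution of $\varphi$.

An approximation algorithm with ratio below $3/2$ would report a bound below $3/2$ exactly when $\varphi$ has a solution. ∎

### 3.2 Reduction Overview

We now construct the polycule of Lemma 3.2, for $\varphi$ in normal form. It has a gadget for each variable, a gadget for each clause, and a wire for each occurrence of a literal. Calendars are written as sets of integers, to be read modulo $16$.

A relationship can meet only on days common to the calendars of its endpoints. In our construction, these days always have the form $\bigcup_{t\in\mathbb Z}(16t+L)$ for a set $L$ of integers with $\max L-\min L\le3$. We call the elements of $L$ its *slots*, and $16t+L$ its *round $t$*.

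**Lemma 3.4 (Rounds).** *If such a relationship meets in every round, its gaps are at most $19$. In a tolerable schedule, it meets in every round.*

*Proof.* Days in consecutive rounds are at most $16+3$ apart. Missing a round creates a gap of at least $32-3=29>\frac32\cdot19$. ∎

### 3.3 Variables and Clauses

A *variable gadget* consists of two persons $u,u'$ with
$$A_u=\{0,1,2,4\},\qquad A_{u'}=\{0,1,3\},$$
and the relationship $uu'$, which has slots $\{0,1\}$. We read the variable as false at time $t$ if $uu'$ meets on day $16t$, and as true otherwise.

A *clause gadget* for a clause with $k$ literals, numbered $j=0,\dots,k-1$, consists of two persons $z,z'$ with
$$A_z=\{-3,-2,-1,0,1,2\},\qquad A_{z'}=\{0,\dots,k-1\},$$
and the relationship $zz'$, which has slots $\{0,\dots,k-1\}$. Its round $t+2$ will check the clause on $(X_t,X_{t+1})$. Slot $j$ will be usable only if literal $j$ is true.

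### 3.4 Wires

A *wire* is given by integers $s_0<s_1<\dots<s_n$ with consecutive differences at most $3$. It is a path $e_1,\dots,e_n$ from a person of a variable gadget to the person $z$ of a clause gadget. The new person between $e_i$ and $e_{i+1}$ has calendar $\{s_{i-1},s_i,s_{i+1}\}$.

For literal $j$ of a clause, the wire begins as follows.

| Occurrence of the variable | Starts at | $s_0,s_1,s_2$ |
|---|---|---|
| first positive | $u$ | $0,2,5$ |
| second positive | $u'$ | $0,3,5$ |
| negative | $u$ | $1,4,5$ |

Let $c=32$ if the occurrence is unprimed, and $c=16$ if it is primed. The sequence continues from $5$ to $c-4$ in steps of $1$, and ends with
$$s_{n-2},\,s_{n-1},\,s_n\;=\;c-4,\;\;c-3+j,\;\;c+j.$$
We may omit the value $6$ to change the parity of $n$. We choose the parities so that the graph is bipartite, with all persons $u,z$ on one side and all $u',z'$ on the other.

**Lemma 3.5 (Wire slots).** *The slots of $e_i$ are exactly $\{s_{i-1},s_i\}$.*

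*Proof.* For $1<i<n$, the calendars at the ends of $e_i$ are $\{s_{i-2},s_{i-1},s_i\}$ and $\{s_{i-1},s_i,s_{i+1}\}$. The four numbers are distinct modulo $16$, as they span at most $9$. For $e_1$, the table shows that the calendar of the starting person contains $s_0$ and $s_1$ but not $s_2=5$. For $e_n$, the calendar $A_z$ contains $s_{n-1}$ and $s_n$ but not $s_{n-2}\equiv-4$. ∎

Round $t$ of an unprimed wire and round $t+1$ of a primed wire both end on day $16(t+2)+j$. This is slot $j$ of the round that checks the clause on $(X_t,X_{t+1})$.

### 3.5 Correctness of the Encoding

*Proof of Lemma 3.2.* The gadgets and wires have constant size. Every person satisfies $\deg(v)\le|A_v|$, so the polycule is thin.

(a) Take a periodic solution. In round $t$, schedule $uu'$ in slot $0$ if its variable is false in $X_t$, and in slot $1$ otherwise. In round $t$ of a wire, schedule every $e_i$ in slot $s_{i-1}$ if the wire's literal is true under $X_t$. If it is false, schedule every $e_i$ in slot $s_i$. In round $t+2$, schedule $zz'$ in the slot of the first literal that is true on $(X_t,X_{t+1})$.

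We check that nobody is double-booked. Each calendar spans fewer than $16$ days, so we can examine one repetition of it at a time.

- A person inside a wire uses two distinct slots.
- If the variable is true, $u$ uses only slots $1,0,4$ and $u'$ only slots $1,0$, each for a different relationship. If it is false, the corresponding slots are $0,2,1$ and $0,3$.
- At $z$, wire $j$ uses slot $j-3$ if its literal is true and slot $j$ if it is false. So the slot chosen for $zz'$ is free.

Every relationship meets in every round, so the schedule is feasible by Lemma 3.4.

(b) In a tolerable schedule, every relationship meets in every round by Lemma 3.4. Read off $X_t$ from the variable gadgets. Suppose the literal of some wire is false under $X_t$. Then $uu'$ meets on day $16t+s_0$, so $e_1$ cannot, and $e_1$ meets on day $16t+s_1$. By induction, $e_i$ meets on day $16t+s_i$ for all $i$. In particular, $z$ meets its wire partner on day $16t+s_n$.

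Thus a literal that is false on $(X_t,X_{t+1})$ blocks its slot in round $t+2$ of $zz'$. Since $zz'$ meets in that round, some literal of the clause is true. ∎

### 3.6 Clocks

It remains to prove Lemma 3.3. Each day off is filled with a meeting, which calendars modulo $q/2$ keep in place. We obtain $\mathcal P'$ from $\mathcal P$ in four steps.

1. **Rulers.** This step applies only if $q\ge8$. Let $(d,F)=(3,3)$ for $q=8$, and $(d,F)=(5,6)$ for $q=16$. For each $\rho\in\mathbb Z_q$, add two persons with calendar $\{\rho,\rho+d,\rho+2d\}$, on opposite sides. Join them by a relationship of frequency $F$.

2. **Padding.** Add one isolated person with an empty calendar. Then, for each $\rho$, add isolated persons with calendar $\mathbb Z_q\setminus\{\rho\}$ until both sides have equally many persons whose calendar omits $\rho$.

3. **Blockers.** For each person $v$ present so far and each $\rho\notin A_v$, add persons $w$ and $y$ with calendar $\{\rho\bmod q/2\}$. Add relationships $vw$ and $wy$ of frequency $q$. We call $vw$ a *$\rho$-blocker* and $y$ a *$\rho$-marker*. Afterwards, give $v$ the full calendar.

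4. **Synchronisation.** For each $\rho$, join all $\rho$-markers into a path of relationships of frequency $2q$ that alternates between the sides. This is possible by Step 2, since each marker lies on the same side as its $v$.

**Lemma 3.6 (Blocker schedules).** *For every tolerable schedule of $\mathcal P'$ there is a permutation $\pi$ of $\mathbb Z_q$ with $\pi(\rho)\in\{\rho,\rho+q/2\}$, such that every $\rho$-blocker meets exactly on the days congruent to $\pi(\rho)$ modulo $q$.*

*Proof.* The gaps of $vw$ and $wy$ are multiples of $q/2$ and smaller than $3q/2$, so they are at most $q$. Both relationships therefore meet within any two consecutive available days of $w$, which forces them to alternate. Hence $vw$ occupies exactly one of the classes $\rho$ and $\rho+q/2$ modulo $q$, and $wy$ occupies the other.

The marker $y$ is then free only on the class of $vw$. Markers adjacent on the path must meet at some time, so their classes agree. Call the common class $\pi(\rho)$. The person whose calendar was empty has a blocker for every $\rho$, so $\pi$ is injective. ∎

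So far, each pair $\{\rho,\rho+q/2\}$ could be swapped independently of the others. The rulers prevent this.

**Lemma 3.7 (Ruler schedules).** *The permutation $\pi$ has the form $\rho\mapsto c\pm\rho$.*

*Proof.* For $q=2$, every permutation has this form. For $q=4$, the four candidates are $\rho$, $2+\rho$, $-\rho$ and $2-\rho$.

Let $q\ge8$. By Lemma 3.6, the ruler for $\rho$ can meet only on the residues $\pi(\rho)$, $\pi(\rho+d)$ and $\pi(\rho+2d)$. Suppose $\pi$ moves some but not all of $\rho,\rho+d,\rho+2d$. Up to a translation, the available residues then arise from $\{0,d,2d\}$ by moving exactly one element by $q/2$. The possibilities are as follows.

| $q$ | Available residues | Largest cyclic distances | $3F/2$ |
|---|---|---|---|
| $8$ | $\{3,4,6\}$, $\{0,6,7\}$, $\{0,2,3\}$ | $5,6,5$ | $4.5$ |
| $16$ | $\{5,8,10\}$, $\{0,10,13\}$, $\{0,2,5\}$ | $11,10,11$ | $9$ |

In each case the ruler has a gap above $3F/2$, a contradiction. So $\pi$ moves $\rho$ if and only if it moves $\rho+d$. Since $d$ is odd, it generates $\mathbb Z_q$. Hence $\pi$ is the identity or the shift by $q/2$. ∎

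*Proof of Lemma 3.3.* The polycule $\mathcal P'$ is bipartite and has linear size. A person $v$ treated in Step 3 trades $q-|A_v|$ days off for as many relationships, and ends with degree at most $16$. Each $w$ and $y$ has degree at most $3$ and at most $7$ residues off. So $\mathcal P'$ is thin. The statements about frequencies and about $q=2$ are immediate from the construction.

(a) Let each ruler meet on every day of its original calendar, so that its gaps are at most $F$. Schedule each $\rho$-blocker $vw$ on the class $\rho$ modulo $q$, when $v$ is otherwise free. Schedule $wy$ on the class $\rho+q/2$. Along the path of $\rho$-markers, alternate between the classes $\rho$ and $\rho+q$ modulo $2q$. This meets all frequencies without conflicts.

(b) By Lemma 3.6, the original relationships of $v$ meet only on residues in $\pi(A_v)$. By Lemma 3.7, the schedule $t\mapsto S(c\pm t)$ therefore obeys the calendars of $\mathcal P$. Shifting or reversing time does not change the gaps. ∎

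## 4 Computational Complexity

The polycules built above are either feasible or have no tolerable schedule. Together with membership in PSPACE, this shows that large frequencies are not needed for the completeness result that DPS inherits from [6].

**Corollary 4.1 (Bounded polycules).** *DPS is PSPACE-complete on bipartite graphs of maximum degree at most $16$ with frequencies at most $32$.*

Biktairov et al. [3] showed that a polynomial period suffices if one may lose a factor of $4$ in the heat. No such statement holds below $3/2$.

**Corollary 4.2 (Long periods).** *For every $n$ there is a bipartite OPS instance with $O(n)$ persons in which every periodic schedule of heat below $\frac32h^*$ has period at least $2^n$.*

*Proof.* Let $\varphi$ describe a counter with bits $b_1,\dots,b_n$ and carries $c_i$, through the conditions
$$c_1=\text{true},\qquad c_{i+1}\leftrightarrow(c_i\wedge b_i),\qquad b_i'\leftrightarrow(b_i\oplus c_i).$$
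This takes $O(n)$ clauses of at most three literals. The solutions count modulo $2^n$, so our reduction gives an instance with $O(n)$ persons and $h^*\le1$. A schedule of period $T$ and heat below $3/2$ is tolerable. By Lemmas 3.3(b) and 3.2(b), it yields a solution with $X_{t+T}=X_t$. Hence $2^n$ divides $T$. ∎

## 5 Approximation Algorithm

In this section we prove Theorem 1.4.

### 5.1 Lower Bounds

**Lemma 5.1 (Local lower bound).** *For an OPS instance, we can compute in polynomial time a number $\underline h\le h^*$ such that the frequencies $f_e=\lfloor\underline h/g_e\rfloor$ are positive and have local density at most $1$.*

*Proof.* Call $h$ *admissible* if the frequencies $\lfloor h/g_e\rfloor$ have these two properties. The value $h^*$ is admissible, because an optimal schedule is feasible for its frequencies. Admissibility is monotone in $h$ and can change only at a multiple of some $g_e$. Also, $2\sum_eg_e$ is admissible. For each $e$, find the least admissible multiple of $g_e$ by binary search, and let $\underline h$ be the smallest of these. ∎

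### 5.2 The Two-Lane Algorithm

The algorithm takes rational *deadlines* $T_e$ satisfying
$$\sum_{e\ni v}\frac1{T_e}\le x\qquad\text{for all persons }v,$$
and seeks a schedule with $r_S(e)\le T_e$. *Lane 0* consists of the even days and *lane 1* of the odd days. Lane $i$ uses the periods $p_i\cdot2^k$, $k\ge0$, where $p_0<p_1<2p_0$ are even. Put $s_0=2p_0/p_1$ and $s_1=p_1/p_0$. We use two sets of parameters.

| For | $p_0$ | $p_1$ | $s_0$ | $s_1$ | $x$ | $\sigma$ | $\tau$ | $m$ |
|---|---|---|---|---|---|---|---|---|
| Theorem 1.4 | $10$ | $14$ | $10/7$ | $7/5$ | $25/92$ | $1/23$ | $5/46$ | $9/23$ |
| Theorem 1.5 | $4$ | $6$ | $4/3$ | $3/2$ | $4/15$ | $1/30$ | $1/10$ | $2/5$ |

Both rows satisfy, for $i=0,1$,
$$2x=\tfrac12+\sigma,\qquad m=\tfrac12-\tau,\qquad (s_i-1)\,\tau\ge\sigma,\qquad 2x/s_i\le m.\tag{1}$$

The *load* $\ell_i(v)$ is the fraction of all days that lie in lane $i$ and on which $v$ is already booked. The *budget* of a relationship $e$ is $2/T_e$. The budgets at any person sum to at most $2x$.

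Relationships with $T_e<p_1$ are *urgent*. They are placed first, by a separate rule for each row of the table.

**Definition 5.2 (Good start).** A *good start* places each urgent relationship on a union of even residue classes modulo $p_0$, meeting its deadline and without conflicts. In addition, for each person with a non-urgent relationship, the resulting load $a$ and the total budget $b$ of their urgent relationships must satisfy one of the following:

- (G1) $s_0\,a\le b$;
- (G2) $b-a\ge\sigma$ and $a+(2x-b)/s_0\le m$.

By (1), the last inequality of (G2) also holds under (G1).

For a non-urgent $e$, let $q_i(e)$ be the largest period of lane $i$ that is at most $T_e$. Then $q_i(e)>T_e/2$. The *home lane* of $e$ is the lane with the larger $q_i(e)$. The two sequences of periods interleave, so for the home lane $i$ we have $q_i(e)=s_i\,q_{1-i}(e)$. Consequently,
$$\frac{s_i}{q_i(e)}=\frac1{q_{1-i}(e)}<\frac2{T_e}.\tag{2}$$
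Thus $e$ costs less than its budget in either lane, and at home it costs less than a $1/s_i$ fraction of its budget.

**The algorithm.** Begin with a good start. Process the non-urgent relationships $e=uv$ in order of nondecreasing deadline. Say that lane $i$ *has room* if $\ell_i(u)+\ell_i(v)<\frac12$. Choose the home lane if it has room. Otherwise choose the other lane, and call $e$ *displaced*. In the chosen lane $i$, give $e$ a residue class modulo $q_i(e)$ on which both $u$ and $v$ are free.

**Lemma 5.3 (Free classes).** *If lane $i$ has room for $e$, such a class exists and can be found in polynomial time.*

*Proof.* Call a residue class *roomy* if the densities of the booked days of $u$ and of $v$ inside it sum to less than its own density. Lane $i$ is roomy, so one of its classes modulo $p_i$ is roomy. Whenever we double the modulus, one of the two subclasses of a roomy class is roomy. After $O(\log T_e)$ doublings we reach a roomy class modulo $q_i(e)$.

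By the processing order, every modulus used earlier in lane $i$ divides $q_i(e)$. So each of $u$ and $v$ is booked on either all or none of this class. As the class is roomy, both are free on it. ∎

The key point is that nobody fills a lane. A person therefore suffers a displacement only after placing enough relationships at home, and the budget saved there pays for all later displacements.

**Lemma 5.4 (Load invariant).** *Just before a non-urgent relationship $e$ is processed, each endpoint $v$ of $e$ satisfies*

*(a) $\ell_0(v)+\ell_1(v)<\frac12$, and*

*(b) $\ell_0(v)\le m$ and $\ell_1(v)\le m$.*

*Consequently, some lane has room for $e$, and the algorithm meets all deadlines.*

*Proof.* We use induction on the processing order. Suppose an earlier relationship $vw$ was displaced from lane $i$. At that moment lane $i$ had no room, and $\ell_i(w)\le m$ by induction. Therefore
$$\ell_i(v)\ge\tfrac12-m=\tau\tag{3}$$
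at that moment and ever since.

(a) Define the *saving* of $v$ as the total budget of the placed relationships at $v$, minus $\ell_0(v)+\ell_1(v)$. It starts at $b-a\ge0$ and, by (2), never decreases. Since $e$ is not yet placed, the placed budgets sum to less than $2x=\frac12+\sigma$. So (a) holds whenever the saving is at least $\sigma$. In particular, it holds under (G2).

Now assume (G1). Until the first displacement at $v$, conditions (G1) and (2) show that the placed budgets sum to at least $s_0\ell_0(v)+s_1\ell_1(v)$. If there has been no displacement at $v$, then (1) gives
$$\ell_0(v)+\ell_1(v)\le 2x/\min(s_0,s_1)\le m<\tfrac12.$$
Otherwise, suppose the first displacement was from lane $i$. By (3), the saving just before it was already at least $(s_i-1)\tau\ge\sigma$. This proves (a).

(b) Fix a lane $i$. If some relationship at $v$ was displaced into lane $i$, then $\ell_{1-i}(v)\ge\tau$ by (3). So (a) gives $\ell_i(v)<\frac12-\tau=m$. Otherwise, all non-urgent relationships of $v$ in lane $i$ are at home. By (2), we then have $\ell_1(v)\le2x/s_1\le m$ if $i=1$, and $\ell_0(v)\le a+(2x-b)/s_0\le m$ if $i=0$.

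Finally, by (a), the four loads at the two endpoints of $e$ sum to less than $1$. So some lane has room, and Lemma 5.3 places $e$ with a period of at most $T_e$. ∎

### 5.3 The Approximation Ratio

*Proof of Theorem 1.4.* Take $\underline h$ and $f$ from Lemma 5.1, and put $T_e=\frac{92}{25}f_e$. A schedule that meets these deadlines has heat at most $\frac{92}{25}\underline h\le\frac{92}{25}h^*$. The deadlines satisfy $\sum_{e\ni v}1/T_e\le\frac{25}{92}$, so we can use the first row of the table.

Since the local density is at most $1$, a relationship of frequency $1$ is a whole connected component, and we schedule it daily. A cycle of frequency-2 relationships is also a whole component. We colour its edges properly with three colours and schedule the colours in turn. Remove these components.

By Lemma 5.4, it remains to give a good start. The urgent relationships are those with $f_e=2$, where $T_e=7.36$, and those with $f_e=3$, where $T_e=11.04$.

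The frequency-2 relationships form disjoint paths. Along each path, assign the residue sets $\{0,4\}$ and $\{2,6\}$ modulo $10$ alternately. The gaps are then at most $6$.

Next, give each frequency-3 relationship one even class modulo $10$, greedily. At either endpoint, the other urgent relationships are at most two of frequency $3$, or a single one of frequency $2$. They occupy at most two classes there, so one of the five even classes is free at both endpoints.

A frequency-3 relationship has load $\frac1{10}$ and budget $\frac{25}{138}\ge s_0\cdot\frac1{10}$. Hence (G1) holds for persons without a frequency-2 relationship. A person with a non-urgent relationship has at most one relationship of frequency $2$, with load $\frac15$ and budget $\frac{25}{92}$. In that case
$$b-a\;\ge\;\frac{25}{92}-\frac15\;=\;\frac{33}{460}\;>\;\sigma$$
and
$$a+\frac{2x-b}{s_0}\;\le\;\frac15+\frac7{10}\cdot\frac{25}{92}\;=\;\frac{359}{920}\;<\;\frac{360}{920}\;=\;m.$$
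So (G2) holds. All periods have polynomially many bits, and every step takes polynomial time. ∎

## 6 Poly Density

*Proof of Theorem 1.5.* The local density is at most the poly density, and hence at most $4/15$. Put $T_e=f_e$ and use the second row of the table.

Every frequency is at least $4$, so the urgent relationships are those with $f_e\in\{4,5\}$. Since $2/5>4/15$, they form a matching. Schedule all of them on the class $0$ modulo $4$. Each of their endpoints has $a=\frac14$ and $b\ge\frac25>s_0a$, and all other persons have $a=b=0$. This is a good start, and Lemma 5.4 completes the schedule. ∎

## 7 Open Problems & Future Directions

The approximability threshold of OPS now lies between $3/2$ and $3.68$, unless $\mathrm P=\mathrm{PSPACE}$. We do not determine it. A larger lower bound would need a different clock, since ours rests on the fact that a wait of two days cannot be stretched to three.

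The algorithm is greedy and never moves a relationship once it is placed. Assigning lanes globally, or using more lanes, might lower the ratio. The difficulty in both cases is that a single relationship of small frequency takes up a large part of a lane.

The optimal poly density threshold lies between $4/15$ and the value $5/6$ for stars. For bipartite polycules, Theorem 1.3 gives the same lower bound as for general ones. It remains open whether their approximability thresholds differ.

## References

[1] A. M. Agarwal. A deadline-driven algorithm for Polyamorous Scheduling. arXiv:2609.10641, 2026.

[2] A. Bar-Noy, V. Dreizin, B. Patt-Shamir. Efficient periodic scheduling by trees. INFOCOM 2002.

[3] Y. Biktairov, L. Gąsieniec, W. P. Jiamjitrak, Namrata, B. Smith, S. Wild. Simple approximation algorithms for Polyamorous Scheduling. SOSA 2025. arXiv:2411.06292.

[4] M. Y. Chan, F. Y. L. Chin. General schedulers for the pinwheel problem based on double-integer reduction. *IEEE Transactions on Computers* 41(6), 1992.

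[5] S. Even, A. Itai, A. Shamir. On the complexity of timetable and multicommodity flow problems. *SIAM Journal on Computing* 5(4), 1976.

[6] D. Fotakis, S. Kanellopoulos, G. Mitropoulos, A. Pagourtzis, C. Papadimitriou, C. Pergaminelis, T. Tolias. Pinwheel Scheduling is PSPACE-complete. arXiv:2611.34869, 2026.

[7] L. Gąsieniec, B. Smith, S. Wild. Polyamorous Scheduling. FUN 2024. arXiv:2403.00465.

[8] H.-M. Ho, J. Ouaknine. The cyclic-routing UAV problem is PSPACE-complete. FoSSaCS 2015. arXiv:1411.2874.

[9] R. Holte, A. Mok, L. Rosier, I. Tulchinsky, D. Varvel. The pinwheel: a real-time scheduling problem. HICSS 1989.

[10] A. Kawamura. Proof of the density threshold conjecture for pinwheel scheduling. STOC 2024.

[11] R. Kleinberg, A. Mishra. NP-hardness and a PTAS for the pinwheel problem. arXiv:2604.13974, 2026.

[12] M. Mendoza-Cadena, A. Merino, M. A. Nielsen, K. Schewior. Combinatorial perpetual scheduling: existence and computation of low-height schedules. arXiv:2602.11826, 2026.

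[13] J. B. Orlin. The complexity of dynamic languages and dynamic optimization problems. STOC 1981.
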